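# A short proof of the Ferber–Samotij tree packing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber and Samotij proved that any $(1-\varepsilon)np/2$ almost-spanning trees of maximum degree at most $cnp/\log n$ pack into $G_{n,p}$ with high probability. We give a short, self-contained proof of their main theorem in its full quantitative form. It consists of one union bound and one exponential moment. We also deduce their theorem on spanning trees, and improve its degree bound from $(np)^{1/6}/(\log n)^6$ to $np/(\log n)^{20}$.

## 1. Introduction

Graphs $T_1,\dots,T_N$ *pack* into $G$ if $G$ contains edge-disjoint copies of them. Logarithms are natural, and "a.a.s." means with probability tending to $1$ as $n\to\infty$.

**Theorem 1.** *Let $n\ge2$ and $\alpha,\varepsilon\in(0,1/2]$, and put $\beta=\min\{\alpha,\ \varepsilon/\log(1/\alpha)\}$. Suppose that*
$$0<p\le\frac{\varepsilon\alpha^4}{128},\qquad \Delta\le\frac{\beta\varepsilon np}{400\log n},\qquad N\le(1-\varepsilon)\frac{np}2 .$$
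*Let $T_1,\dots,T_N$ be forests, each with at most $(1-\alpha)n$ vertices and maximum degree at most $\Delta$. Then they pack into $G_{n,p}$ with probability at least $1-n^{-7}$.*

This contains the main theorem of Ferber and Samotij [3, Theorem 1.6]. They state it for trees, with $1600$ in place of $400$, and with the extra hypothesis $p\ge150(\log n)^2/(\alpha\varepsilon n)$. We also recover the two results that they derive from it.

**Corollary 2.** *Fix $\varepsilon\in(0,1)$ and let $N\le(1-\varepsilon)np/2$. Any given $N$ trees, each with at most $(1-\varepsilon)n$ vertices and maximum degree at most $(\varepsilon/8)^8np/\log n$, a.a.s. pack into $G_{n,p}$.*

**Theorem 3.** *Fix $\varepsilon\in(0,1)$ and let $N\le(1-\varepsilon)np/2$. Any given $N$ trees, each with $n$ vertices and maximum degree at most $np/(\log n)^{20}$, a.a.s. pack into $G_{n,p}$.*

### Previous results

Corollary 2 is [3, Theorem 1.5], where $p\gg(\log n)^2/n$ is also assumed.

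For spanning trees, [3, Theorem 1.4] requires $np\ge(\log n)^{36}$ and $\Delta\le(np)^{1/6}/(\log n)^6$. These conditions imply $\Delta\le np/(\log n)^{36}$, so Theorem 3 contains that result. For $p\le n^{-2/3}$, Ferber and Samotij reach $\Delta\le(np)^{1/2}/(\log n)^6$, and they pose the problem of going beyond $(np)^{1/2}$. The bound in Theorem 3 is optimal up to the polylogarithmic factor, since in this range $G_{n,p}$ a.a.s. has maximum degree $O(np)$.

More is known for hosts of constant density. Allen, Böttcher, Hladký and Piguet [1] approximately pack spanning graphs of bounded degeneracy and maximum degree $cn/\log n$ into dense quasirandom graphs. Perfect packings in such hosts are obtained in [2, 6]. These results do not cover sparse random graphs, and I know of no proof of the main theorem of [3] other than the original one.

### What is new

We use the random greedy process of [3], which builds on the "online sprinkling" of Ferber and Vu [4]. We run it with exponential clocks in place of uniform clocks of varying speeds. The analysis is new, and it replaces both technical parts of the original proof.

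* **Near-uniformity.** The core of [3] is its Lemma 5.4, which says that each tree is embedded almost uniformly. It is proved over several pages, by an induction along a breadth-first order that carries a family of exponential error weights. In Lemma 4 we instead view the embedding as rejection sampling. A rejection matters to a given pair of vertices only if it involves one of them, and a union bound handles such rejections.
* **Concentration.** The original proof uses moments of order statistics, a variance estimate, a truncation with its own tail bound, and a martingale form of Bennett's inequality. In Lemma 5, one application of convexity bounds the exponential moment directly. This is also why the lower bound on $p$ can be dropped.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 prove Corollary 2 and Theorem 3. For spanning trees, [3] quotes a path-covering theorem of Montgomery [8]. We use the spread lemma of [5] instead, and include its short proof.

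## 2. Proof of Theorem 1

If $\Delta<1$ there are no edges to pack. So assume that $\Delta$ is a positive integer, which forces $np\ge1600\log n$. Put
$$D=2np,\qquad \lambda=\frac{36\log n}{\varepsilon p},\qquad \rho=\frac1{\alpha n-D},\qquad \kappa=D+\lambda\Delta .$$
Since $\varepsilon\alpha\le\beta$, the hypotheses give $D\le\varepsilon\alpha^4n/64\le\beta n/512$ and $\lambda\Delta\le0.09\beta n$. Hence
$$\kappa\le\frac{\beta n}{10},\qquad 3nD\rho^3\le\frac3{64}\Big(\frac{512}{511}\Big)^3\frac{\varepsilon\alpha}n\le\frac{\varepsilon\alpha}{20n}.\tag{1}$$

### The process

Let $V=V(K_n)$. Give each edge of $K_n$ an independent exponential *lifetime* of mean $1$. The edges of lifetime at most $-\log(1-p)$ form a graph $G$ distributed as $G_{n,p}$. Each edge has an *age*, initially $0$, and it *dies* when its age reaches its lifetime. Thus an edge that dies at age at most $p$ belongs to $G$.

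To *draw* from a set $Q$ of living edges, let the edges of $Q$, and no others, age at unit speed until one dies. By memorylessness, given everything observed so far, the remaining lifetimes of the living edges are independent exponentials of mean $1$. So the drawn edge is uniform in $Q$, and the duration of the draw is exponential with rate $|Q|$.

We embed one forest per round. Let $H$ be the graph of edges that are dead at the start of the round. If $H$ has maximum degree greater than $D$, stop the process. Otherwise, number the vertices of the current forest $0,\dots,m-1$ so that each $j$ has at most one earlier neighbour, its *parent* $a(j)$. We choose their images $x_0,\dots,x_{m-1}$ in order. Write
$$U_j=V\setminus\{x_0,\dots,x_{j-1}\},\qquad\text{so that}\quad |U_j|=n-j\ge\alpha n\quad(0\le j\le m).$$

* If $j$ has no parent, choose $x_j$ uniformly in $U_j$, and set $Q_j=\emptyset$.
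* Otherwise, draw from the set $Q_j$ of living edges between $x_{a(j)}$ and $U_j$. Let $x_j$ be the end in $U_j$ of the drawn edge.

Edges drawn earlier in the round do not meet $U_j$. So in the second case, given the past,
$$x_j\text{ is uniform in }U_j\setminus N_H(x_{a(j)}),\qquad |Q_j|\ge n-j-D\ge1/\rho .\tag{2}$$

An edge dies only once, so the embedded forests are edge-disjoint. It remains to show that the ages stay below $p$ and the process does not stop. In the next two lemmas we fix a round that is carried out, and condition on all earlier rounds.

### The union bound

**Lemma 4.** *If $u\ne w$, $uw\notin H$ and $0\le i<j\le m$, then*
$$\Pr(x_i=u,\ w\in U_j)\le\Big(1+\frac\varepsilon{20}\Big)\frac{n-j}{n(n-1)} .$$

*Proof.* The sequence $(x_t)$ can be generated as follows. At step $t$, *propose* a uniform $y_t\in U_t$. If $t$ has a parent and $x_{a(t)}y_t\in H$, *reject* the proposal and choose $x_t$ afresh according to (2). Otherwise set $x_t=y_t$. Given the earlier steps, each of $x_t$ and $y_t$ takes any specified value with probability at most $\rho$.

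If $x_i=u$ and $w\in U_j$, then $x_t\notin\{u,w\}$ for all $t<j$ other than $i$. So one of the following three events occurs.

(a) *$x_i=y_i=u$, and $x_t,y_t\notin\{u,w\}$ for all other $t<j$.* As the proposals are uniform, this has probability at most
$$\prod_{t<i}\frac{n-t-2}{n-t}\cdot\frac1{n-i}\cdot\prod_{i<t<j}\frac{n-t-1}{n-t}=\frac{n-j}{n(n-1)} .$$

(b) *The proposal $y_i$ is rejected, and the fresh choice is $x_i=u$.* This has probability at most $D\rho\cdot\rho$.

(c) *$x_i=u$, and a proposal $y_t\in\{u,w\}$ with $t\ne i$ is rejected.* Then $y_t=y$ and $x_{a(t)}=z$ for some $y\in\{u,w\}$ and $z\in N_H(y)$. There are at most $2nD$ such triples $(t,y,z)$. Since $uw\notin H$, we have $z\ne u$, and so $a(t)\ne i$. Each triple therefore prescribes outcomes at three distinct steps $a(t)$, $t$ and $i$. Hence (c) has probability at most $2nD\rho^3$.

Since $n\rho\ge1$, events (b) and (c) together have probability at most $3nD\rho^3$. By (1) and $n-j\ge\alpha n$, this is at most $\frac\varepsilon{20}\cdot\frac{n-j}{n(n-1)}$. ∎

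### The exponential moment

**Lemma 5.** *The age $X$ gained by a given edge $uw$ during the round satisfies*
$$\mathbb E\,e^{\lambda X}\le1+(2+\varepsilon)\lambda/n .$$

*Proof.* We may assume $uw\notin H$, as otherwise $X=0$. Let $\tau_j$ be the duration of the draw from $Q_j$, so that $X=\sum_{j:\,uw\in Q_j}\tau_j$. Every $j$ in this sum is a child of the first vertex to be mapped into $\{u,w\}$, so there are at most $\Delta$ terms. Pad the sum with zeros to exactly $\Delta$ terms. By convexity,
$$e^{\lambda X}-1\le\frac1\Delta\sum_{j:\,uw\in Q_j}\big(e^{\lambda\Delta\tau_j}-1\big).$$
Given the past before the draw from $Q_j$, the variable $e^{\lambda\Delta\tau_j}-1$ has mean
$$\frac{\lambda\Delta}{|Q_j|-\lambda\Delta}\le\frac{\lambda\Delta}{n-j-\kappa}.$$
If $uw\in Q_j$, then one of $u,w$ equals $x_{a(j)}$ and the other lies in $U_j$. So Lemma 4 gives
$$\mathbb E\,e^{\lambda X}-1\le\lambda\sum_{j=1}^{m-1}\frac{\Pr(uw\in Q_j)}{n-j-\kappa}\le\frac{2\lambda(1+\varepsilon/20)}{n(n-1)}\sum_{j=1}^{m-1}\frac{n-j}{n-j-\kappa}.$$
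By (1) and the definition of $\beta$, we have $\kappa\le(n-j)/2$ and $\kappa\log(1/\alpha)\le\varepsilon n/10$. The last sum is therefore at most
$$\sum_{j=1}^{m-1}\Big(1+\frac{2\kappa}{n-j}\Big)\le n-1+2\kappa\log\frac1\alpha\le(n-1)\Big(1+\frac{2\varepsilon}5\Big).$$
Finally, $(1+\varepsilon/20)(1+2\varepsilon/5)\le1+\varepsilon/2$. ∎

### Conclusion

Let $A$ be the total age gained by a given edge in all the draws. Applying Lemma 5 round by round gives
$$\mathbb E\,e^{\lambda A}\le e^{N(2+\varepsilon)\lambda/n}\le e^{(1-\varepsilon/2)\lambda p}.$$
By Markov's inequality,
$$\Pr\big(A>(1-\varepsilon/4)p\big)\le e^{-\varepsilon\lambda p/4}=n^{-9}.\tag{3}$$
Also $\mathbb E\,2^{\deg_G(v)}\le e^{np}$ for each vertex $v$, so
$$\Pr\big(G\text{ has a vertex of degree greater than }D\big)\le n(e/4)^{np}\le n^{-8}.\tag{4}$$
Thus, with probability at least $1-\binom n2n^{-9}-n^{-8}\ge1-n^{-7}$, no age exceeds $p$ and $G$ has maximum degree at most $D$. In that case every dead edge lies in $G$. So the process is never stopped, and it packs all $N$ forests into $G$. This proves Theorem 1. ∎

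## 3. Proof of Corollary 2

We reduce $p$ by *splitting*, as in [3]. Colour the edges of $G_{n,p}$ independently and uniformly with $R$ colours, so that each colour class is distributed as $G_{n,p/R}$. Divide the trees into $R$ batches of size at most $\lceil N/R\rceil$, one for each colour. If $np/R\ge4/\varepsilon$, each batch has at most $(1-\varepsilon/2)np/(2R)$ trees.

For Corollary 2 we may assume that the degree bound is at least $1$, so $np\ge\log n$. Take $R=\lceil2^{12}/\varepsilon^5\rceil\le2^{13}/\varepsilon^5$. Apply Theorem 1 to each colour class, with $\varepsilon/2$ in place of both $\alpha$ and $\varepsilon$. We have $p/R\le(\varepsilon/2)^5/128$ and $\beta\ge\varepsilon^2/2$, so the permitted degree is at least
$$\frac{\varepsilon^3np}{1600R\log n}\ge\Big(\frac\varepsilon8\Big)^8\frac{np}{\log n}.$$
The total failure probability is at most $Rn^{-7}=o(1)$. ∎

## 4. Spanning trees

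We add a completion step to each round of the process. In this step an embedded vertex ages its edges in proportion to the number of neighbours it still needs. In [3] the whole completion is run at a density proportional to $\Delta$, which is the source of the square-root barrier there.

### 4.1. The spread lemma

The following is a form of a theorem of Frankston, Kahn, Narayanan and Park [5]. The proof is the minimum-fragment argument of Park and Pham [9].

**Lemma 6.** *Let $r$ be a positive integer and $0<\theta\le1/16$. Let $F$ be a random subset of a finite set $\Omega$, with $|F|<2^r$ always and $\Pr(J\subseteq F)\le\theta^{|J|}$ for all $J\subseteq\Omega$. Let $Y_1,\dots,Y_r\subseteq\Omega$ be independent, each containing every element independently with probability $16\theta$. Then, with probability at least $2/3$, their union contains a possible value of $F$.*

*Proof.* Call a weighted family of sets, with repetitions allowed, *spread* if for each $J$ the members containing $J$ have total weight at most $\theta^{|J|}$. Take a spread family whose members have size less than $2h$, and let $Y$ be distributed as $Y_1$.

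For each member $B$, let $B^*$ be a smallest set of the form $B'\setminus Y$, where $B'\subseteq B\cup Y$ is a member. Replace $B$ by $B^*$, keeping its weight, and discard it if $|B^*|\ge h$. Since $B^*\subseteq B$, the new family is spread.

To bound the discarded weight, fix a member $B_Z\subseteq Z$ for each set $Z$ that contains a member. If $J=B^*$ and $Z=Y\cup J$, then $B_Z$ exists and $B_Z\setminus Y\subseteq J$. Minimality gives $J\subseteq B_Z$. So the expected discarded weight is at most
$$\sum_Z\ \sum_{J\subseteq B_Z,\ |J|\ge h}\Pr(Y=Z\setminus J)\,\theta^{|J|}\le\sum_Z\Pr(Y=Z)\,2^{2h}16^{-h}\le4^{-h}.$$

Start with the law of $F$ and perform this step for $h=2^{r-1},\dots,2,1$, using $Y_1,\dots,Y_r$ in turn. The expected total discarded weight is at most $1/3$. So with probability at least $2/3$ some member survives, and it is empty. At every stage, each member together with the sets $Y_i$ used so far contains a possible value of $F$. The lemma follows. ∎

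### 4.2. The modified process

Let $n$ be large and put $L=\log n$. Split as in Section 3, with $R=\lceil L^{13}\rceil$. To prove Theorem 3, it then suffices to obtain failure probability $O(1/n)$ when $\varepsilon\in(0,1/2]$ is fixed and
$$p\le L^{-13},\qquad 1\le\Delta\le2np/L^7,\qquad N\le(1-\varepsilon)np/2 .$$
Put
$$\ell=\lceil L\rceil,\qquad k=\ell\Big\lfloor\frac n{\ell L^3}\Big\rfloor\sim\frac n{L^3},\qquad \alpha=\frac k{2n},\qquad q=\frac{10^5L^2}k .$$
These parameters satisfy the numerical hypotheses of Theorem 1, and we keep the notation of Section 2. In particular $D\le2n/L^{13}$ and $D\rho=O(L^{-10})$.

In each tree $T$ we set aside a set $S$ of $k$ vertices, following Krivelevich [7].

* If $T$ has at least $k$ leaves, let $S$ consist of $k$ leaves, and let $T'=T-S$.
* Otherwise, fewer than $2k$ vertices have degree other than $2$, and the remaining vertices induce fewer than $2k$ paths. These paths contain at least $n/(\ell+2)-2k\ge k/\ell$ disjoint segments of $\ell+2$ vertices. Let $S$ consist of the interior vertices of $k/\ell$ such segments. Form the tree $T'$ by replacing each of these segments with an edge.

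In the round for $T$, first embed $T'$ as in Section 2. Let $m=n-k$, and let $W=U_m$ be the set of $k$ unused vertices. Let $d_i$ be the number of $T$-neighbours in $S$ of vertex $i$ of $T'$, so that $d_i\le\Delta$ and $\sum_id_i\le k$. Put $d(x_i)=d_i$, and put $d(w)=0$ for $w\in W$.

Then perform the **completion step**. Age each living edge inside $W$ by $q$. Age each living edge $uw$ with $u\notin W$ and $w\in W$ by $q\,d(u)$. An edge that dies stops ageing.

As before, $H$ denotes the graph of all edges dead at the start of the round.

**Lemma 7.** *Condition on the process up to a completion step, and suppose that*
$$\sum_{u\in N_H(w)}d(u)\le\frac k{2L}\qquad\text{for all }w\in V.\tag{5}$$
*Then, with probability at least $1-n^{-2}$, the embedding of $T-S$ extends to an embedding of $T$ using edges that die in this step.*

*Proof.* A bijection $f:S\to W$ extends the embedding to all of $V(T)$. Call an edge of $T$ *bad* if it meets $S$ and its image lies in $H$. Call $f$ *valid* if no edge is bad. A valid $f$ maps every edge meeting $S$ to a living edge.

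*Step 1: swapping.* We use the swapping argument of Sauer and Spencer [11]. Fix any bijection $f$ and any $v\in S$. After swapping the images of $v$ and $v'\in S$, no edge at $v$ or $v'$ is bad, unless one of the following holds:

* $v'$ is $v$ or a neighbour of $v$ (at most $3$ choices of $v'$);
* $f(v')$ is adjacent in $H$ to the image of a neighbour of $v$ (at most $2D$ choices);
* a neighbour of $v'$ is mapped into $N_H(f(v))$ (at most $2D+k/(2L)$ choices, by (5)).

So all but at most $b=\lfloor k/L\rfloor$ choices of $v'$ work. In particular, bad edges can be removed one after another, and valid bijections exist.

*Step 2: vertices are spread.* Let $f$ be a uniformly random valid bijection. We claim that, for distinct $v_1,\dots,v_t\in S$ and any $w_1,\dots,w_t\in W$,
$$\Pr\big(f(v_i)=w_i\text{ for all }i\le t\big)\le(9/k)^t.\tag{6}$$
Let $M_i$ count the valid bijections satisfying the first $i$ conditions. In each of these, Step 1 lets us swap $v_i$ with at least $k-b-i+1$ vertices $v'\notin\{v_1,\dots,v_{i-1}\}$. The result is counted by $M_{i-1}$, and it determines $v'$ as the preimage of $w_i$. Hence $(k-b-i+1)M_i\le M_{i-1}$.

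For $t\le k-b$, the probability in (6) is therefore at most
$$\prod_{i=1}^t\frac1{k-b-i+1}\le\big((k-b)!\big)^{-t/(k-b)}\le\Big(\frac e{k-b}\Big)^t\le\Big(\frac3k\Big)^t.$$
For $k-b<t\le k$ it is at most $(3/k)^{k-b}\le(3/k)^tk^b$, and $k^b\le e^k\le3^t$. This proves (6).

*Step 3: edges are spread.* We pass from vertices to edges, in the spirit of [10]. Replace each $u\notin W$ by $d(u)$ copies, called *terminals*, one for each edge of $T$ from its preimage to $S$. Let $\Omega$ consist of the pairs inside $W$ and the pairs joining a terminal to $W$. Under $f$, the edges of $T$ meeting $S$ become a random set $F\subseteq\Omega$. Each component of $F$ is either a single edge with one terminal, or a path with $\ell+1$ edges joining two terminals.

Let $J$ be a set of $t$ edges contained in some possible value of $F$. Its components are paths. Suppose that $c_0$ of them contain no terminal and $c_2$ contain two. Then $c_0\le t$ and $c_2\le t/\ell$, and $J$ covers $t+c_0-c_2$ vertices of $W$.

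If $J\subseteq F$, then $f^{-1}$ is determined on each component of $J$ containing a terminal, and has at most $2k$ possibilities on each other component. By (6),
$$\Pr(J\subseteq F)\le(2k)^{c_0}\Big(\frac9k\Big)^{t+c_0-c_2}\le18^t\Big(\frac9k\Big)^tk^{t/\ell}\le\Big(\frac{500}k\Big)^t.$$

Apply Lemma 6 independently $2\ell$ times, with $\theta=500/k$ and $r=2\ell$. Each element of $\Omega$ lies in the union of all the random sets with probability at most $32000\ell^2/k\le1-e^{-q}$. So if we select each element of $\Omega$ independently with probability $1-e^{-q}$, the selected set contains a possible value of $F$ with probability at least $1-3^{-2\ell}\ge1-n^{-2}$.

Now identify the terminals with their originals. An edge inside $W$ is selected with probability $1-e^{-q}$. An edge $uw$ with $u\notin W$ and $w\in W$ has a selected copy with probability $1-e^{-qd(u)}$. These events are independent. On the living edges, this is exactly the law of the deaths in the completion step. ∎

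### 4.3. Proof of Theorem 3

We use a standard Chernoff bound. If $0\le Z_i\le M$ and $\mathbb E[Z_i\mid Z_1,\dots,Z_{i-1}]\le\mu_i$ for constants $\mu_i$, then
$$\Pr\Big(\sum_iZ_i\ge t\Big)\le\exp\Big(\frac{2\sum_i\mu_i-t}M\Big).\tag{7}$$
This follows from Markov's inequality and the bound $e^z\le1+2z$ on $[0,1]$. Below, $c>0$ is a small constant depending only on $\varepsilon$.

*The completion steps succeed.* The sum in (5) equals $\sum_id_i\mathbf 1[x_i\in N_H(w)]$. Each indicator has conditional mean at most $D\rho$. Apply (7) with $M=\Delta\le2n/L^{20}$ and $\sum_i\mu_i\le kD\rho=o(k/L)$. It shows that (5) fails for a given round and a given $w$ with probability at most $\exp(-cL^{16})$. By Lemma 7 and a union bound, the probability that some completion step fails is $O(1/n)$.

*The completion steps add little age.* Fix a round that is carried out, condition on the earlier rounds, and let $uw\notin H$. Lemma 4 gives
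$$\Pr(x_i=u,\ w\in W)\le2k/n^2\qquad(0\le i<m).$$
Applying Lemma 4 to $T'$ with an extra isolated vertex numbered $m$ gives
$$\Pr(u,w\in W)=k\Pr(x_m=u,\ w\in U_{m+1})\le2k^2/n^2 .$$
So the age $Z$ gained by $uw$ in this completion step satisfies
$$\mathbb E Z\le q\Big(\frac{2k^2}{n^2}+2\sum_id_i\frac{2k}{n^2}\Big)\le\frac{6qk^2}{n^2}=O\Big(\frac1{nL}\Big),\qquad Z\le q\Delta=O\Big(\frac p{L^2}\Big).$$
Edges of $H$ gain no age. Over the $N\le np/2$ rounds, these bounds on the conditional means sum to $O(p/L)$. By (7), a given edge gains more than $\varepsilon p/4$ in all the completion steps with probability at most $\exp(-cL^2)$.

Lemma 5 holds whatever happened in earlier rounds, so (3) still bounds the age gained in the draws. Together with (4), this shows that with probability $1-O(1/n)$ no age exceeds $p$, the graph $G$ has maximum degree at most $D$, and no completion step fails. In that case every dead edge lies in $G$ and the process is never stopped. Each tree is embedded using only edges that died in its own round, so the trees pack into $G$. ∎
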